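\documentclass[twoside]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage[all]{xy}
\usepackage{hyperref}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\integ}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\clo}{\overline{\mathcal{O}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Free resolutions of orbit closures of quivers\\ and Hilbert's tenth problem}
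\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that minimal free resolutions of orbit closures of quivers encode arbitrary Diophantine equations. For an explicit family of orbit closures of the extended Dynkin quiver $\widetilde{\A}_5$, a determinant character occurs among the fourth syzygies exactly when the dimension vector satisfies $\alpha_0\alpha_2\alpha_4=\alpha_1\alpha_3\alpha_5$. A similar result holds for unions of four orbit closures of the Dynkin quiver $\A_{12}$. It follows that equivariant Betti numbers are not piecewise quasi-polynomial in the multiplicities of the indecomposable summands, and that their non-vanishing in linear families is undecidable, even for a fixed quiver and a fixed homological degree. The proofs rest on a description by differential forms of the syzygies of every orbit closure of a source-sink quiver.
\end{abstract}

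\section*{Introduction}

Lascoux \cite{lasc} described the syzygies of determinantal varieties, which are the orbit closures of the quiver $\A_2$, by an explicit list of partitions. One would like to have such a list for other quivers. The geometric technique \cite{weyman} provides one for the orbit closures called 1-step. This was shown by Sutar \cite{sutar1,sutar2} for source-sink Dynkin quivers and by L\H{o}rincz and Weyman \cite{lw} for all Dynkin quivers. For extended Dynkin quivers the same papers \cite{lw,sutar2} resolve the normalizations of 1-step orbit closures, under a connectedness hypothesis. Fei \cite{fei} studied the corresponding complexes for other quivers, and L\H{o}rincz \cite{pairs} went beyond the 1-step case for the equioriented quiver $\A_3$.

In the 1-step case the terms of the resolution come from Cauchy's formula, the Littlewood--Richardson rule and Bott's theorem, all of which are governed by linear equations and inequalities. We prove that the syzygies of general orbit closures obey no rule of this kind, already for a tame quiver with six vertices. Allowing several copies of this quiver, we show that the set of parameters at which a given syzygy appears can be the solution set of any Diophantine equation (Theorem \ref{thm:universal}). This is an arithmetic form of Murphy's law \cite{vakil}. We know of no earlier result of this type for syzygies of orbit closures; see \cite{poonen} for other undecidable problems in algebra and geometry.

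For Dynkin quivers we prove the same statement for unions of orbit closures in type $\A$. We do not settle whether it holds for a single orbit closure of a Dynkin quiver.

Section \ref{sec:quiv} fixes the notation and defines linear families (Definition \ref{def:linear}). In Section \ref{sec:forms} we express the equivariant Betti numbers of any union of orbit closures of a source-sink quiver through the de Rham complex of a space of minors (Theorem \ref{thm:derham}). The multiplicities of the summands of a representation become exponents in this complex, and differentiation turns them into coefficients of a linear system. This is the source of the non-linear equations.

In Section \ref{sec:hex} we solve that system for a family of orbit closures of $\widetilde{\A}_5$ and obtain the cubic equation of the abstract (Theorem \ref{thm:hex}). In one subfamily with two parameters, the syzygy appears exactly at square triangular numbers (Example \ref{ex:pell}). Section \ref{sec:type} treats the Dynkin quiver $\A_{12}$ (Theorem \ref{thm:type}).

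In Section \ref{sec:hilbert} we deduce that the generating functions of the Betti numbers are not $D$-finite (Corollary \ref{cor:dfinite}). We then prove the universality theorem and undecidability (Theorem \ref{thm:universal}, Corollary \ref{cor:undec}).

\section{Quivers and linear families}\label{sec:quiv}

The ground field $k$ is algebraically closed of characteristic $0$, and $\nat=\{0,1,2,\dots\}$. We write $ta$ and $ha$ for the tail and the head of an arrow $a$ of a quiver $Q=(Q_0,Q_1)$. All our quivers are \emph{source-sink} quivers, meaning that each vertex is a source or a sink.

Given $\alpha\in\nat^{Q_0}$, let $V_x=k^{\alpha_x}$. The group $\GL(\alpha)=\prod_x\GL(V_x)$ acts on
\[\Rep(Q,\alpha)=\bigoplus_{a\in Q_1}\Hom(V_{ta},V_{ha}),\]
and $\clo_M$ denotes the orbit closure of a representation $M$ of dimension vector $\alpha$. Put $U_x=V_x$ if $x$ is a source and $U_x=V_x^*$ if $x$ is a sink. The coordinate ring of $\Rep(Q,\alpha)$ is then
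\[A=\Sym(A_1),\qquad A_1=\bigoplus_{a\in Q_1}U_{ta}\otimes U_{ha}.\]

A \emph{multipartition} $\lambda$ consists of a partition $\lambda(x)$ with at most $\alpha_x$ rows for each vertex $x$. It defines the irreducible representation $S_\lambda U=\bigotimes_x S_{\lambda(x)}U_x$. We write $\lambda'$ for the collection of conjugate partitions, and $\deg\lambda$ for the sum of $|\lambda(x)|$ over the sources.

Let $X\subset\Rep(Q,\alpha)$ be a finite union of orbit closures, with its reduced structure. It is a cone, and the minimal free resolution of $k[X]$ has terms $F_i=\Tor_i^A(k[X],k)\otimes A$. The \emph{equivariant Betti numbers} $b_{i,\lambda}(X)$ are defined by
\[\Tor_i^A(k[X],k)=\bigoplus_\lambda (S_\lambda U)^{\oplus b_{i,\lambda}(X)}.\]
A summand $S_\lambda U$ lies in degree $\deg\lambda$.

\begin{definition}\label{def:linear}
A \emph{linear function} on $\nat^l$ is a function $y\mapsto c_0+c_1y_1+\dots+c_ly_l$ with all $c_j\in\nat$. A \emph{linear family of orbit closures} is a family $X(y)=\clo_{M(y)}$, $y\in\nat^l$, where
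\[M(y)=N_1^{m_1(y)}\oplus\dots\oplus N_t^{m_t(y)}\]
for fixed representations $N_s$ and linear functions $m_s$. A \emph{linear family of unions} is the union of finitely many such families having the same dimension vector for each $y$. A family of multipartitions $\lambda(y)$ is \emph{linear} if the number of columns is bounded and the length of each column is a linear function of $y$.
\end{definition}

For example, the matrices of size $y+1$ and rank at most $y$ form a linear family of orbit closures of $\A_2$. Their equations $\bigwedge^{y+1}U_{ta}\otimes\bigwedge^{y+1}U_{ha}$ correspond to a linear family of multipartitions.

\begin{remark}\label{rem:step}
Suppose that each $\lambda(x)$ is a single column, as it will be in Section \ref{sec:hex}. In the complex attached to a 1-step orbit closure \cite[Section 2]{lw}, Bott's theorem forces every partition contributing to $S_\lambda U$ to be a hook. The occurrence of $S_\lambda U$ in the $i$th term is then decided by linear conditions on the arms and legs of these hooks, on $i$, on $\lambda$ and on the dimension vectors. Theorem \ref{thm:hex} should be compared with this.
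\end{remark}

\section{Syzygies and differential forms}\label{sec:forms}

Choose finite-dimensional vector spaces $W_x$ for $x\in Q_0$, and put
\[\Y=\bigoplus_{a\in Q_1}\Hom(W_{ta},W_{ha}^*),\qquad P=k[\Y]=\Sym(P_1),\qquad P_1=\bigoplus_{a\in Q_1}W_{ta}\otimes W_{ha}.\]
For a representation $M$ and a point $Y=(Y_a)\in\Y$, consider the block matrix
\[M(Y)=\sum_{a\in Q_1}Y_a\otimes M(a):\ \bigoplus_{x\text{ source}}W_x\otimes M_x\longrightarrow\bigoplus_{x\text{ sink}}W_x^*\otimes M_x.\]
Let $J(M)\subset P$ be the linear span of its minors of all sizes, including the empty minor $1$. This is a finite-dimensional graded space, stable under differentiation and under $\prod_x\GL(W_x)$. Let $T(M)$ be its non-zero component of highest degree. The matrix of a direct sum is block diagonal, so
\begin{equation}\label{eq:product}
J(M\oplus N)=J(M)\cdot J(N),\qquad T(M\oplus N)=T(M)\cdot T(N).
\end{equation}
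If $M$ is simple, then $J(M)=T(M)=k$.

The next theorem combines Macaulay duality with the transposition of Schur functors. For the latter see \cite{br,tca}. Transposition was applied to free resolutions by Gandini \cite{gandini}, and vector superspaces were used to study Lascoux's resolution in \cite{aw}.

\begin{theorem}\label{thm:derham}
Let $Q$ be any source-sink quiver, let $X=\bigcup_s\clo_{M_s}\subset\Rep(Q,\alpha)$ be a finite union, and put $J=\sum_sJ(M_s)$. Let $\lambda$ be a multipartition such that $\lambda(x)$ has at most $\dim W_x$ columns for each $x$. Then $b_{i,\lambda}(X)$ is the multiplicity of $S_{\lambda'}W$ in the $i$th cohomology of the de Rham complex
\[J\xrightarrow{\ d\ }J\otimes P_1\xrightarrow{\ d\ }J\otimes\textstyle\bigwedge^2P_1\xrightarrow{\ d\ }\cdots.\]
\end{theorem}

\begin{proof}
Let $M$ have dimension vector $\alpha$. Consider tuples $g$ of linear maps $g_x:V_x\to M_x$ at the sources and $g_x:M_x\to V_x$ at the sinks. They form an affine space with coordinate ring
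\[C_M=\Sym\Big(\bigoplus_{x\text{ source}}U_x\otimes M_x^*\ \oplus\bigoplus_{x\text{ sink}}U_x\otimes M_x\Big).\]
The map $g\mapsto(g_{ha}M(a)g_{ta})_a$ induces a homomorphism $\phi_M:A\to C_M$. Choose bases $(m_p)$ of $M_{ta}$ and $(m'_q)$ of $M_{ha}$. On $U_{ta}\otimes U_{ha}$ we then have
\[\phi_M(u\otimes u')=\sum_{p,q}M(a)_{qp}\,(u\otimes m_p^*)(u'\otimes m'_q).\]
The invertible tuples are dense, so $\ker\phi_M$ is the ideal of $\clo_M$. Hence $k[X]$ is the ring $R=A/\bigcap_s\ker\phi_{M_s}$.

These formulas make sense for arbitrary vector spaces $U_x$ and are natural in them. So in each degree the Koszul complex $\bigwedge^\bullet A_1\otimes R$ is a complex of polynomial functors in the $U_x$. The multiplicity of the functor $S_\lambda$ in its $i$th homology is $b_{i,\lambda}(X)$.

In characteristic $0$, a polynomial functor of multidegree $(d_x)$ has the form $U\mapsto(E\otimes\bigotimes_xU_x^{\otimes d_x})^{\Sigma}$, where $\Sigma=\prod_x\Sigma_{d_x}$ is a product of symmetric groups and $E$ is a representation of $\Sigma$. The same formula evaluates the functor on vector superspaces. This evaluation is exact and respects tensor products and their symmetry. It sends a Schur functor $S_\mu$, evaluated on a purely odd space, to $S_{\mu'}$ of the underlying space.

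We evaluate on $U_x=W_x^*$, taken purely odd. Then $A_1$ becomes the purely even space $\Y$, so $A$ becomes the ordinary polynomial ring $B=\Sym\Y$. The algebra $C_M$ becomes an exterior algebra, with generators $e_p$ and $f_q$ indexed by the columns and the rows of $M(Y)$. Up to a global sign,
\[\phi_M(Y)=\sum_{p,q}M(Y)_{qp}\,e_p\wedge f_q\qquad\text{for }Y\in\Y.\]
Let $R^\dagger$ be the quotient of $B$ by the intersection of the kernels of these maps for $M=M_s$. Since $S_{\lambda'}W^*\neq0$ by hypothesis, $b_{i,\lambda}(X)$ is the multiplicity of $S_{\lambda'}W^*$ in $H_i(\bigwedge^\bullet\Y\otimes R^\dagger)$.

Finally, let $B$ act on $P$ by differentiation. This identifies $P$ with the graded dual of $B$, and $\langle f,Y^n/n!\rangle=f(Y)$ for $f\in P_n$. The annihilator of $\ker\phi_M$ in $P_n$ is the image of the dual of $\phi_M$. It is therefore spanned by the coefficients of $\phi_M(Y)^n/n!$, which are the $n\times n$ minors of $M(Y)$ up to sign. So the graded dual of $R^\dagger$ is $J$. Multiplication is dual to differentiation, and the dual of the Koszul complex of $R^\dagger$ is the de Rham complex of $J$.
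\end{proof}

We will only need the top degree of $J$.

\begin{corollary}\label{cor:top}
In the situation of Theorem \ref{thm:derham}, suppose that all the spaces $T(M_s)$ lie in the same degree $\delta$, and that $\deg\lambda=\delta+i$. Put $T=\sum_sT(M_s)$. Then $b_{j,\lambda}(X)=0$ for $j<i$, and $b_{i,\lambda}(X)$ is the multiplicity of $S_{\lambda'}W$ in the space of closed $i$-forms with coefficients in $T$.
\end{corollary}

\begin{proof}
A $j$-form of type $S_{\lambda'}W$ has coefficients of degree $\delta+i-j$, and $J$ vanishes in degrees above $\delta$.
\end{proof}

On a space with coordinates $x_1,\dots,x_N$ we contract with the volume form $dx_1\wedge\dots\wedge dx_N$. Closed $(N-1)$-forms then correspond to vector fields of divergence zero. Closed $(N-2)$-forms correspond to skew-symmetric matrices $(f_{ij})$ with
\begin{equation}\label{eq:closed}
\sum_i\frac{\partial f_{ij}}{\partial x_i}=0\qquad\text{for all }j.
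\end{equation}

\section{Minimal free resolutions for the quiver $\widetilde{\A}_5$}\label{sec:hex}

In this section $Q$ is the following quiver, and indices of vertices and arrows are read modulo $6$.
\[\xymatrix@R=1pc{
&1&2\ar[l]_{a_1}\ar[dr]^{a_2}&\\
0\ar[ur]^{a_0}\ar[dr]_{a_5}&&&3\\
&5&4\ar[l]^{a_4}\ar[ur]_{a_3}&
}\]
For integers $p\leq q$, the string representation $E_{p,q}$ has a basis $e_p,\dots,e_q$, with $e_s$ at the vertex $s$ modulo $6$. For $p\leq s<q$, the arrow $a_s$ sends the one of $e_s,e_{s+1}$ with even index to the other. All remaining values of arrows on basis vectors are zero. Let $H$ be the representation with $k$ at each vertex and the identity on each arrow.

For a tuple $r=(r_0,\dots,r_5)$ of positive integers we define
\[M(r)=H\oplus E_{0,4}\oplus E_{1,9}\oplus\bigoplus_{j=0}^5E_{j,j}\oplus\bigoplus_{j=0}^5E_{j,j+1}^{\,r_j}.\]
Its dimension vector $\alpha$ is given by
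\begin{equation}\label{eq:alpha}
\alpha_j=n_{j-1}+n_j,\qquad\text{where }n=r+(3,2,3,2,2,1).
\end{equation}
Let $\lambda(j)=(1^{\alpha_j})$ for each vertex $j$, so that $S_\lambda U$ is the character $\bigotimes_j\det U_j$.

We take $W_j=k$ for all $j$. Then $P=k[x_0,\dots,x_5]$, with one variable for each arrow. Put
\[\tau=\frac{x_1x_3x_5}{x_0x_2x_4},\qquad G=x_0x_2x_4(1+\tau)\cdot x_0x_1x_2x_3\cdot x^r.\]

\begin{lemma}\label{lem:table}
The space $T(M(r))$ is spanned by the following polynomials:
\[Gx_ix_j\ \ (j-i\neq0,\pm1),\qquad G\tau x_4x_j\ \ (j=0,1,2),\qquad G\tau^{-1}x_5x_j\ \ (j=1,2,3).\]
\end{lemma}

\begin{proof}
The determinant of $H(Y)$ is $x_0x_2x_4(1+\tau)$, and $T(E_{j,j+1})$ is spanned by $x_j$. The matrices $E_{0,4}(Y)$ and $E_{1,9}(Y)$ are bidiagonal, of sizes $2\times3$ and $5\times4$. Their maximal minors are the monomials labelling the rows and the columns of the table below. Each entry is the product of its two labels, divided by $x_0x_1x_2x_3$.
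\[\begin{array}{c|ccccc}
&x_0x_2^2x_4&x_0x_1x_2x_4&x_0x_1x_2x_3&x_1x_2x_3x_5&x_1^2x_3x_5\\ \hline
x_1x_3&x_2x_4&x_1x_4&x_1x_3&\tau x_2x_4&\tau x_1x_4\\
x_0x_3&\tau^{-1}x_3x_5&x_0x_4&x_0x_3&x_3x_5&\tau x_0x_4\\
x_0x_2&\tau^{-1}x_2x_5&\tau^{-1}x_1x_5&x_0x_2&x_2x_5&x_1x_5
\end{array}\]
Now apply (\ref{eq:product}).
\end{proof}

The nine pairs $\{i,j\}$ with $j-i\neq0,\pm1$ are the edges of a triangular prism. The linear system in the next lemma describes the dependencies among these edges in Kalai's hyperconnectivity matroid in dimension two \cite{kalai}; see \cite{cs} for its relation to rigidity. We solve it directly. Put $\epsilon_i=(-1)^{i+1}$.

\begin{lemma}\label{lem:prism}
Let $n_0,\dots,n_5$ be positive integers and $\alpha_j=n_{j-1}+n_j$. Let $K$ be the space of skew-symmetric $6\times6$ matrices $(c_{ij})$ over $k$ such that
\[c_{j+1,j}=0,\qquad\sum_i\epsilon_ic_{ij}=0,\qquad\sum_in_ic_{ij}=0\qquad\text{for all }j.\]
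Then $\dim K=0$ if $\alpha_0\alpha_2\alpha_4\neq\alpha_1\alpha_3\alpha_5$, $\dim K=2$ if all the $\alpha_j$ are equal, and $\dim K=1$ otherwise.
\end{lemma}

\begin{proof}
Put $u_j=c_{j+2,j}$ and $w_j=c_{j+3,j}$, so that $c_{j+4,j}=-u_{j+4}$. The conditions on these unknowns are $w_{j+3}=-w_j$ and
\begin{equation}\label{eq:columns}
u_j-w_j-u_{j+4}=0,\qquad n_{j+2}u_j+n_{j+3}w_j-n_{j+4}u_{j+4}=0.
\end{equation}
The equations (\ref{eq:columns}) are equivalent to
\[w_j=u_j-u_{j+4},\qquad\alpha_{j+3}u_j=\alpha_{j+4}u_{j+4}.\]
They split into one system for even $j$ and one for odd $j$. Going around the cycle $j,j+4,j+2$, we see that each system has only the zero solution if $\alpha_0\alpha_2\alpha_4\neq\alpha_1\alpha_3\alpha_5$, and a line of solutions otherwise.

Assume that the two products are equal, and choose a non-zero solution of each system. All its $u_j$ are non-zero. The space $K$ is the space of linear relations between the vectors
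\[w^+=(w_0,w_2,w_4),\qquad w^-=(w_3,w_5,w_1).\]
We have $w_j=0$ if and only if $\alpha_{j+3}=\alpha_{j+4}$. So both vectors vanish exactly when all the $\alpha_j$ are equal, and then $\dim K=2$.

It remains to show that $w^+$ and $w^-$ lie on a common line when the $\alpha_j$ are not all equal. Denote the left sides of (\ref{eq:columns}) by $\Phi_j$ and $\Psi_j$. Sum each of $\Phi_j$, $n_j\Phi_j+\Psi_j$ and $n_j\Psi_j$ over the three indices $j$ of one parity. The terms in $u$ cancel, leaving
\[\sum_jw_j=0,\qquad\sum_j(n_{j+3}-n_j)w_j=0,\qquad\sum_jn_jn_{j+3}w_j=0.\]
Thus both $w^+$ and $w^-$ are orthogonal to the three vectors
\[(1,1,1),\qquad(n_{j+3}-n_j)_{j=0,2,4},\qquad(n_jn_{j+3})_{j=0,2,4}.\]
An ordered pair of positive numbers is determined by its difference and its product. If the three vectors were proportional, $n_j$ would therefore depend only on the parity of $j$, and all the $\alpha_j$ would be equal. So they span a space of dimension at least $2$, as required.
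\end{proof}

We can now prove the main result of the section.

\begin{theorem}\label{thm:hex}
Let $X=\clo_{M(r)}$ and $S_\lambda U=\bigotimes_j\det U_j$. Then $b_{i,\lambda}(X)=0$ for $i<4$, and
\[b_{4,\lambda}(X)\neq0\quad\Longleftrightarrow\quad\alpha_0\alpha_2\alpha_4=\alpha_1\alpha_3\alpha_5.\]
When this equation holds, $b_{4,\lambda}(X)=2$ if all the $\alpha_j$ are equal, and $b_{4,\lambda}(X)=1$ otherwise.
\end{theorem}

\begin{proof}
The space $T(M(r))$ lies in degree $9+\sum r_j$, and $\deg\lambda=\sum n_j=13+\sum r_j$. Corollary \ref{cor:top} gives the vanishing for $i<4$. It also shows that $b_{4,\lambda}(X)$ is the dimension of the space of closed $4$-forms with coefficients in $T(M(r))$ that have weight $\alpha$ for the torus $\prod_j\GL(W_j)$.

The variable $x_j$ has weight $1$ at the vertices $j$ and $j+1$, and $0$ elsewhere. So $\alpha$ is the weight of $x^n$, and the Laurent monomials of weight zero are the powers of $\tau$. In particular, the monomials $x_ix_j$ with $i<j$ have distinct weights. By (\ref{eq:alpha}),
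\[G\cdot x_0x_1\cdots x_5=x^n(1+\tau).\]
Hence the $4$-form given by a skew-symmetric matrix $(f_{ij})$ has weight $\alpha$ if and only if each $f_{ij}$ has the weight of $Gx_ix_j$. By Lemma \ref{lem:table}, this means that
\[f_{ij}=Gx_ix_j\,(c^-_{ij}\tau^{-1}+c_{ij}+c^+_{ij}\tau)\]
for skew-symmetric matrices $c^-,c,c^+$ over $k$. Here $c_{j+1,j}=0$, the matrix $c^+$ is supported on the pairs $\{4,j\}$ with $j=0,1,2$, and $c^-$ is supported on the pairs $\{5,j\}$ with $j=1,2,3$.

After multiplication by $x_0\cdots x_5/x_j$, equation (\ref{eq:closed}) reads
\[\sum_ix_i\frac{\partial}{\partial x_i}\Big(x^n(1+\tau)(c^-_{ij}\tau^{-1}+c_{ij}+c^+_{ij}\tau)\Big)=0.\]
The operator $x_i\,\partial/\partial x_i$ multiplies $x^n\tau^m$ by $n_i+m\epsilon_i$. For $j=0,1,2$, the coefficient of $x^n\tau^2$ on the left is $(n_4-2)c^+_{4j}=r_4c^+_{4j}$. For $j=1,2,3$, the coefficient of $x^n\tau^{-1}$ is $(n_5-1)c^-_{5j}=r_5c^-_{5j}$. So a closed form has $c^+=c^-=0$.

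The coefficients of $x^n$ and $x^n\tau$ now give the remaining conditions
\[\sum_in_ic_{ij}=0,\qquad\sum_i(n_i+\epsilon_i)c_{ij}=0.\]
These define the space $K$ of Lemma \ref{lem:prism}.
\end{proof}

\begin{example}\label{ex:pell}
For integers $p\geq4$ and $q\geq5$, take $r=(2p-6,\,1,\,p+q-6,\,p+1,\,q-4,\,2p+2)$. Then
\[\alpha=(4p,\ 2p,\ p+q,\ 2p+q,\ p+q+1,\ 2p+q+1),\]
and the cubic equation reduces to $p^2=q(q+1)/2$. So the determinant character occurs in $F_4$ exactly when $p^2$ is the $q$th triangular number, that is, for
\[(p,q)=(6,8),\ (35,49),\ (204,288),\ (1189,1681),\ \dots\]
\end{example}

\section{Type $\A$ quivers}\label{sec:type}

We first work with the quiver $\A_6$ with orientation
\[0\longrightarrow1\longleftarrow2\longrightarrow3\longleftarrow4\longrightarrow5.\]
Now $E_{p,q}$ denotes its indecomposable representation supported on the interval $[p,q]$. For positive integers $a,b$, put
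\begin{align*}
L_1&=E_{0,5}\oplus E_{2,4}\oplus E_{1,2}^{\,a}\oplus E_{3,4}^{\,b-1},&
N_\xi&=E_{0,4}\oplus E_{1,5}\oplus E_{1,2}^{\,a-1}\oplus E_{3,4}^{\,b-1},\\
L_3&=E_{0,5}\oplus E_{1,3}\oplus E_{1,2}^{\,a-1}\oplus E_{3,4}^{\,b},&
N_\eta&=E_{0,1}\oplus E_{2,3}\oplus E_{4,5}\oplus E_{1,2}^{\,a}\oplus E_{3,4}^{\,b}.
\end{align*}
We add simple summands to each of these, without changing its name, so that its dimension vector becomes $(3,a+4,a+5,b+5,b+4,3)$. The number of summands added does not depend on $a$ or $b$. Define the multipartition $\mu_{a,b}$ by
\[\mu_{a,b}'=\big((3),\ (a+4,a+3),\ (a+5,a+5),\ (b+5,b+5),\ (b+4,b+3),\ (3)\big).\]

Let $W_0,\dots,W_5$ have dimensions $1,2,2,2,2,1$, and let $\Gamma=\prod_{j=1}^4\SL(W_j)$. We identify each $W_j$ with its dual as a $\Gamma$-module. A point of $\Y$ is then a chain of linear maps
\[k\xrightarrow{\ v\ }W_1\xrightarrow{\ Z_1\ }W_2\xrightarrow{\ Z_2\ }W_3\xrightarrow{\ Z_3\ }W_4\xrightarrow{\ u\ }k,\]
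and $\dim\Y=16$. Multidegrees are taken with respect to $(v,Z_1,Z_2,Z_3,u)$, a partial derivative having degree $-1$ in its variable. Put
\[Z=Z_3Z_2Z_1,\qquad D_j=\det Z_j,\qquad h=uZv,\qquad G=D_1^{a-1}D_3^{b-1},\qquad e=(1,2a,2,2b,1).\]

Let $\sigma$ be the irreducible $\Gamma$-module $\Hom(W_4,W_1)\cong W_1\otimes W_4$. Write $\adj$ for the adjugate, which is a linear operation on $2\times2$ matrices. For $C\in\sigma$ define the polynomials
\[\xi(C)=G\cdot uZCZv,\qquad\eta(C)=G\cdot\det Z\cdot u\adj(C)v.\]
We also define two vector fields. The field $\theta_1(C)$ has only a $Z_1$-component, and $\theta_3(C)$ has only a $Z_3$-component. These components are
\[GhD_1\adj(CZ_3Z_2)\qquad\text{and}\qquad GhD_3\adj(Z_2Z_1C),\]
respectively. The four maps $\xi,\eta,\theta_1,\theta_3$ are linear and $\Gamma$-equivariant, and their values have multidegree $e$. The maps $\xi$ and $\eta$ are linearly independent, since $D_2$ divides $\eta(C)$ but does not divide $\xi(C)$ for $C\neq0$.

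\begin{lemma}\label{lem:block}
\begin{itemize}
\item[(a)] The spaces $T(N_\xi)$ and $T(N_\eta)$ lie in degree $|e|$. Their parts of multidegree $e$ are $\xi(\sigma)$ and $\eta(\sigma)$, respectively.
\item[(b)] For $j=1,3$, the space $T(L_j)$ lies in degree $|e|+1$. In the space of vector fields of multidegree $e$ with coefficients in $T(L_j)$, the $\sigma$-isotypic part is $\theta_j(\sigma)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\langle\,\cdot\,\rangle$ denote the span of all entries of the listed matrices. Laplace expansion of the block bidiagonal matrices $E_{p,q}(Y)$ gives $T(E_{j,j+1})=\langle D_j\rangle$ for $j=1,2,3$, and
\begin{gather*}
T(E_{0,1})=\langle v\rangle,\qquad T(E_{4,5})=\langle u\rangle,\qquad T(E_{0,5})=\langle h\rangle,\\
T(E_{1,3})=\langle D_1,\ Z_2Z_1,\ D_2\rangle,\qquad T(E_{2,4})=\langle D_2,\ Z_3Z_2,\ D_3\rangle,\\
T(E_{0,4})=\langle D_1D_3,\ D_3Z_1v,\ Zv\rangle,\qquad T(E_{1,5})=\langle D_1D_3,\ D_1uZ_3,\ uZ\rangle.
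\end{gather*}
The degrees follow from (\ref{eq:product}). Of the nine products making up $T(N_\xi)$, only $G\langle Zv\rangle\langle uZ\rangle=\xi(\sigma)$ has multidegree $e$. Also $T(N_\eta)=G\det Z\langle v\rangle\langle u\rangle=\eta(\sigma)$. This proves (a).

The space $T(L_1)=GhD_1\langle D_2,Z_3Z_2,D_3\rangle$ has three parts, of multidegrees
\[e+(0,1,1,-1,0),\qquad e+(0,1,0,0,0),\qquad e+(0,1,-1,1,0).\]
So a vector field of multidegree $e$ with coefficients in $T(L_1)$ has only a $Z_1$-component, whose entries lie in $GhD_1\langle Z_3Z_2\rangle$. Such fields form the $\Gamma$-module $(W_2\otimes W_4)\otimes(W_1\otimes W_2)$, which contains $\sigma$ exactly once.

Likewise, the three parts of $T(L_3)=GhD_3\langle D_1,Z_2Z_1,D_2\rangle$ have multidegrees $e+(0,1,-1,1,0)$, $e+(0,0,0,1,0)$ and $e+(0,-1,1,1,0)$. The fields of multidegree $e$ form the module $(W_1\otimes W_3)\otimes(W_3\otimes W_4)$, which again contains $\sigma$ exactly once.
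\end{proof}

\begin{lemma}\label{lem:div}
We have $\dv\theta_1=a\xi+(a+1)\eta$ and $\dv\theta_3=b\xi+(b+1)\eta$.
\end{lemma}

\begin{proof}
Multiplying the identity $CZ+\adj(CZ)=\tr(CZ)\cdot\mathrm{id}$ by $GuZ$ on the left and by $v$ on the right, we get
\[Gh\tr(CZ)=\xi(C)+\eta(C).\]
The matrix $\adj(CZ_3Z_2)$ does not depend on $Z_1$. So $\dv\theta_1(C)=\partial(D_1^aD_3^{b-1}h)$, where $\partial$ is the derivative with respect to $Z_1$ in the direction of this matrix. We compute
\begin{align*}
\partial D_1&=\tr\big(\adj(Z_1)\adj(CZ_3Z_2)\big)=\tr(CZ),\\
D_1\,\partial h&=D_1\,uZ_3Z_2\adj(CZ_3Z_2)v=\det Z\cdot u\adj(C)v.
\end{align*}
Hence $\dv\theta_1(C)=aGh\tr(CZ)+\eta(C)$, which is the first formula.

For the second, let $\partial$ be the derivative with respect to $Z_3$ in the direction $\adj(Z_2Z_1C)$. In the same way $\partial D_3=\tr(CZ)$ and $D_3\,\partial h=\det Z\cdot u\adj(C)v$. So $\dv\theta_3(C)=bGh\tr(CZ)+\eta(C)$.
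\end{proof}

Now let $Q$ be the source-sink quiver $\A_{12}$ with vertices $0,\dots,11$, the even ones being sources. It consists of two copies of the quiver above, joined by the arrow $6\to5$. We use parameters $a,b$ on the first copy and $c,d$ on the second, and we mark the objects on the second copy with a bar. The joining arrow acts as zero in all our representations. Define
\[X=\clo_{L_1\oplus\bar N_\xi}\ \cup\ \clo_{L_3\oplus\bar N_\eta}\ \cup\ \clo_{N_\xi\oplus\bar L_1}\ \cup\ \clo_{N_\eta\oplus\bar L_3},\qquad\lambda=(\mu_{a,b},\mu_{c,d}).\]

\begin{theorem}\label{thm:type}
For all positive integers $a,b,c,d$ we have $b_{i,\lambda}(X)=0$ for $i<31$, and
\[b_{31,\lambda}(X)=\begin{cases}1&\text{if }\ ad(b+1)(c+1)=bc(a+1)(d+1),\\ 0&\text{otherwise.}\end{cases}\]
\end{theorem}

\begin{proof}
Since $Q$ is a tree, the degrees of a differential form at the vertices determine its degrees in the arrows. A form of type $S_{\lambda'}W$ has degree $0$ in the joining arrow. On the two copies of $\A_6$ it has multidegrees
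\[e+(2,4,4,4,2)\qquad\text{and}\qquad\bar e+(2,4,4,4,2).\]
So it is a form on a space of dimension $32$, and $\deg\lambda=|e|+|\bar e|+32$. By Lemma \ref{lem:block}, the four spaces $T(L_1\oplus\bar N_\xi),\dots,T(N_\eta\oplus\bar L_3)$ lie in degree $|e|+|\bar e|+1$. Thus Corollary \ref{cor:top} applies with $i=31$.

The volume form of each copy is $\Gamma$-invariant and has multidegree $(2,4,4,4,2)$. Hence $b_{31,\lambda}(X)$ is the multiplicity of $\sigma\otimes\bar\sigma$ among the divergence-free vector fields of multidegree $(e,\bar e)$ with coefficients in the sum of the four spaces.

Consider a field of this multidegree with coefficients in $T(L_1)T(\bar N_\xi)$. Its coefficients have degree $|e|+1$ on the first copy, so it has no components along the second copy. By Lemma \ref{lem:block}, such fields contain exactly one copy of $\sigma\otimes\bar\sigma$, namely the image of $\theta_1\otimes\bar\xi$. The other three spaces contribute
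\[\theta_3\otimes\bar\eta,\qquad\xi\otimes\bar\theta_1,\qquad\eta\otimes\bar\theta_3.\]
The four copies are independent, because they point along four different arrows.

By Lemma \ref{lem:div}, their divergences are given in the basis $\xi\otimes\bar\xi$, $\xi\otimes\bar\eta$, $\eta\otimes\bar\xi$, $\eta\otimes\bar\eta$ by the rows of
\[\begin{bmatrix}a&0&a+1&0\\0&b&0&b+1\\c&c+1&0&0\\0&0&d&d+1\end{bmatrix}.\]
The Betti number is the corank of this matrix. Its first three rows are independent, and its determinant is $\pm\big(ad(b+1)(c+1)-bc(a+1)(d+1)\big)$.
\end{proof}

\section{Hilbert's tenth problem}\label{sec:hilbert}

Each of the two cubic equations contains the graph of the squaring map as a linear section.

\begin{lemma}\label{lem:square}
There are linear families $X(s,t)$ and $\lambda(s,t)$, with $(s,t)\in\nat^2$, and an integer $i$, such that $b_{j,\lambda(s,t)}(X(s,t))=0$ for $j<i$ and
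\[b_{i,\lambda(s,t)}(X(s,t))=\begin{cases}1&\text{if }t=s^2,\\0&\text{otherwise.}\end{cases}\]
One can take for $X$ a family of orbit closures of $\widetilde{\A}_5$, with $i=4$, or a family of unions of four orbit closures of $\A_{12}$, with $i=31$.
\end{lemma}

\begin{proof}
In Theorem \ref{thm:hex} take $r=(s+1,\,2,\,t+16s+57,\,1,\,2s+9,\,4)$. With $p=s+8$ and $q=t+16s+64$ we have
\[\alpha=(p+1,\ p,\ q,\ q-1,\ 2p-2,\ 2p).\]
Then $\alpha_0\neq\alpha_1$ and $\alpha_0\alpha_2\alpha_4-\alpha_1\alpha_3\alpha_5=2(p^2-q)=2(s^2-t)$.

In Theorem \ref{thm:type} take $(a,b,c,d)=(s+2,\,2s+2,\,2s+3,\,t+4s+3)$. Since $b=2a-2$ and $c=2a-1$, the equation becomes $a^2d=(a^2-1)(d+1)$. This says that $d=a^2-1$, or $t=s^2$.
\end{proof}

Recall that a $D$-finite power series satisfies, in each variable, a non-trivial linear differential equation with polynomial coefficients. The generating series of a piecewise quasi-polynomial function is rational, hence $D$-finite.

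\begin{corollary}\label{cor:dfinite}
For both families in Lemma \ref{lem:square}, the generating series of $b_{i,\lambda(s,t)}(X(s,t))$ is not $D$-finite. In particular, this function of $(s,t)$ is not piecewise quasi-polynomial.
\end{corollary}

\begin{proof}
The series is $\sum_sw^sz^{s^2}$. Suppose that it satisfies a non-trivial linear differential equation in $z$ with coefficients in $k[w,z]$. Divide the equation by the largest possible power of $w-1$ and set $w=1$. Then the coefficients of $\sum_sz^{s^2}$ satisfy a non-trivial linear recurrence with polynomial coefficients. This is impossible, since they contain arbitrarily long runs of zeros and are not eventually zero.
\end{proof}

\begin{theorem}\label{thm:universal}
For every polynomial $f\in\integ[y_1,\dots,y_m]$ one can construct a quiver $Q$, integers $i$ and $l\geq m$, and linear families $X(y)$ and $\lambda(y)$ over $\nat^l$ with the following properties. The number $b_{i,\lambda(y)}(X(y))$ is always $0$ or $1$, and projection to the first $m$ coordinates is a bijection
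\[\{y\in\nat^l\mid b_{i,\lambda(y)}(X(y))=1\}\ \longrightarrow\ \{y\in\nat^m\mid f(y)=0\}.\]
Moreover, either one of the following can be arranged:
\begin{itemize}
\item[(a)] $Q$ is a disjoint union of copies of $\widetilde{\A}_5$, and $X(y)$ is a family of orbit closures.
\item[(b)] $Q$ is a connected Dynkin quiver of type $\A$, and $X(y)$ is a family of unions.
\end{itemize}
\end{theorem}

\begin{proof}
We first make the standard reduction to squares. Given linear functions $p$ and $q$, introduce three new variables $z_1,z_2,z$ and the equations
\[z_1=p^2,\qquad z_2=q^2,\qquad z_1+z_2+2z=(p+q)^2.\]
These have a unique solution in $\nat^3$, and it has $z=pq$. Write $f=f^+-f^-$, where $f^\pm$ have coefficients in $\nat$. Repeating the step above, we express $f^\pm$ as linear functions $p^\pm$ of the old and new variables. Add one last variable $z_0$ and the equations $z_0=(p^+)^2$ and $z_0=(p^-)^2$. The result is a system
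\[t_\kappa(y)=s_\kappa(y)^2,\qquad\kappa=1,\dots,\nu,\]
with linear functions $s_\kappa,t_\kappa$ on $\nat^l$, whose solutions project bijectively onto the zeros of $f$.

Take one of the two families of Lemma \ref{lem:square}, with homological degree $i_0$. Write $X_\kappa$ and $\lambda_\kappa$ for its values at $(s_\kappa(y),t_\kappa(y))$. On the disjoint union of $\nu$ copies of its quiver, put
\[X(y)=X_1\times\dots\times X_\nu,\qquad\lambda(y)=(\lambda_1,\dots,\lambda_\nu),\qquad i=\nu i_0.\]
These are linear families, because a product of orbit closures is the orbit closure of the direct sum. The minimal free resolution of a product is the tensor product of the minimal free resolutions of the factors. Since $b_{j,\lambda_\kappa}(X_\kappa)=0$ for $j<i_0$, we obtain
\[b_{i,\lambda(y)}(X(y))=\prod_{\kappa=1}^\nu b_{i_0,\lambda_\kappa}(X_\kappa).\]
This is $1$ if $y$ solves the system and $0$ otherwise. Using $\widetilde{\A}_5$, we get (a).

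For (b), join the $\nu$ copies of $\A_{12}$ into the source-sink quiver $\A_{12\nu}$ by arrows that act as zero. This tensors the resolution with the Koszul complex on the new variables. The new quiver is a tree, and $\lambda(y)$ has degree $0$ in each new arrow. So the Betti number does not change.
\end{proof}

The Davis--Putnam--Robinson--Matiyasevich theorem \cite{mat} states that every recursively enumerable subset of $\nat$ is the set of first coordinates of the zeros in $\nat^m$ of some integer polynomial.

\begin{corollary}\label{cor:undec}
In each of the cases (a) and (b) of Theorem \ref{thm:universal}, there are a fixed quiver, a fixed integer $i$ and fixed linear families $X(y),\lambda(y)$ for which the following problem is undecidable: given $n\in\nat$, determine whether $b_{i,\lambda(y)}(X(y))\neq0$ for some $y$ with $y_1=n$.

For the quiver $\widetilde{\A}_5$ itself, it is undecidable whether finitely many given linear families of orbit closures have a common parameter $y$ at which each has the character $\bigotimes_j\det U_j$ among the generators of $F_4$.
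\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:universal} to a polynomial defining a recursively enumerable set that is not recursive. For the second statement, use the factors $X_\kappa$ from the proof of case (a), with $y_1$ set equal to $n$.
\end{proof}

\begin{remark}
The characters of the coordinate rings do not show this behavior. For fixed $N_1,\dots,N_t$, the algebra $\bigoplus_{m\in\nat^t}J(N_1)^{m_1}\cdots J(N_t)^{m_t}$ is finitely generated. So is its subalgebra of highest weight vectors \cite[Theorem 9.4]{grosshans}. By (\ref{eq:product}) and the proof of Theorem \ref{thm:derham}, the multiplicity of $S_{\lambda(y)}U$ in $k[X(y)]$ is therefore piecewise quasi-polynomial for every linear family of orbit closures and every linear family $\lambda(y)$.
\end{remark}

\begin{remark}
The proof of Theorem \ref{thm:hex} uses the cycle in $\widetilde{\A}_5$, through the representation $H$ and the string $E_{1,9}$ that winds around it. In Theorem \ref{thm:type} the four irreducible components take the place of this cycle. It remains open whether the Betti numbers of a linear family of single orbit closures of a Dynkin quiver are always piecewise quasi-polynomial.
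\end{remark}

\end{document}
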